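\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\IF}{I_{\mathrm F}}
\newcommand{\RF}{R_{\mathrm F}}
\newcommand{\bRF}{\overline R_{\mathrm F}}
\newcommand{\dm}{d_{\max}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\title{A Short Proof of the Exact Redundancy under Average and
Almost-Sure Distortion Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fan's two theorems on the $\log n$ redundancy of
lossy source coding, for general alphabets and under the same hypotheses.
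For average distortion, the coefficient is one half of the infimal
probability of an informative output over optimal test channels. For
almost-sure distortion, it is $1/2$ when the $D$-tilted information is
constant and $1$ otherwise. A single Kraft-type tail bound gives both
converses, and a single entropy bound gives both achievability results.
We also check the hypotheses for finite alphabets, using only
one-dimensional concentration estimates.
\end{abstract}

\section{Introduction}
A variable-length lossy code for $n$ letters of a memoryless source needs
about $n$ times the rate-distortion function in bits. The redundancy is the
amount by which the best code exceeds this figure. Its logarithmic term can
depend on whether the distortion constraint holds on average or with
probability one, the latter being the $d$-semifaithful case.

Logarithmic bounds for $d$-semifaithful codes go back to Zhang, Yang, and
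Wei~\cite{zyw}. Sriramu and Wagner~\cite{sw26} found the coefficient $1/2$
under both constraints for uniform sources with symmetric distortion.
Fan~\cite{fan} then determined both coefficients for general sources. Those
results are phrased through the tilted information~\cite{kv} and the
functional information~\cite{gf,fsw}, which gives the optimal
variable-length rate up to a constant~\cite{fhal}. Tan~\cite{tan} settled
the related third-order problem for fixed-length codes on finite alphabets.

We reprove Fan's results. From~\cite{fan} we keep the tilted kernels, the
two coding constructions, the use of the Kolmogorov--Rogozin inequality, and
the averaging over coordinates. Three parts of the argument become simpler.
\begin{itemize}
\item Functional information is the mean of a ``length'' that satisfies
Kraft's equality. The argument behind Barron's lemma~\cite{barron}, used for
lossy codes by Kontoyiannis~\cite{kont}, therefore applies to it
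(Lemma~\ref{lem:tail}), and each converse reduces to one tail estimate.
This replaces the change-of-measure lemma of~\cite{fan}, its two
integrations over level sets, its conditioning inequality, and its appeal to
the channel simulation converse.
\item One entropy bound (Lemma~\ref{lem:entropy}) replaces the separate
analyses of product channels and of the covering index. The idea of first
describing a rounded log-likelihood appears in~\cite{sw24}, and related
variance bounds appear in~\cite{fan,li}.
\item For finite alphabets, two applications of a scalar inequality replace
the two-dimensional concentration lemma of~\cite{fan}, together with the
covariance, compactness, and large-deviation arguments needed to apply it.
\end{itemize}
Apart from textbook information inequalities, the proofs of the two theorems
quote only Sperner's theorem.

Section~\ref{sec:prelim} fixes notation and proves the two one-shot bounds.
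The theorems are stated in Section~\ref{sec:main} and proved in
Sections~\ref{sec:average} and~\ref{sec:hard}. Section~\ref{sec:finite}
treats finite alphabets.

\section{Problem Formulation and Preliminaries}\label{sec:prelim}
The alphabets $\mathcal X,\mathcal Y$ are standard Borel, the source $X^n$
has the product law $P^n$, and $d:\mathcal X\times\mathcal Y\to[0,\infty)$ is
measurable. Put $d_n(x^n,y^n)=\frac1n\sum_i d(x_i,y_i)$. Logarithms are
binary, and $U$ always denotes a uniform variable on $(0,1)$ independent of
everything else.

For a joint law $P_{XY}\ll P\otimes P_Y$ with $X\sim P$, let
$r_y=dP_{X|Y=y}/dP$ and $w_y(\tau)=P\{r_y\ge\tau\}$. The functional
information is
\[
\IF(X\to Y)=-\E\int_0^\infty w_Y(\tau)\log w_Y(\tau)\,d\tau,
\]
and it is $+\infty$ when absolute continuity fails. Let $T=Ur_Y(X)$. Given
$Y=y$, the pair $(X,T)$ has law $P(dx)\,d\tau$ restricted to
$\{0<\tau\le r_y(x)\}$. Hence $T$ has conditional density $w_y\le1$, and, as
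noted in~\cite{fan,li},
\begin{equation}
\IF(X\to Y)=\E[-\log w_Y(T)]=h(T\mid Y).
\label{eq:T}
\end{equation}

A \emph{code} has common randomness $Z$ independent of $X$, an encoder
$f(x,z)\in\{0,1\}^*$ whose range is prefix-free for almost every $z$, and an
output $Y=g(f(X,Z),Z)$. All maps are measurable, and $\ell(c)$ is the length
of a string $c$.

Call a channel \emph{feasible} if its expected distortion is at most $D$.
Let $R$ be the infimum of $I(X;Y)$ over feasible single-letter channels, and
let $\mathcal W_D$ be the set of minimizers. Let $\RF^n(D)$ be the infimum
of $\IF(X^n\to Y^n)$ over feasible block channels. Under the constraint
$d_n\le D$ almost surely, let $\bRF^n(D)$ be the infimum of
$\IF(X^n\to Y^n)$, let $\bar L_n(D)$ be the infimum of the expected length
of a code, and let $\bar H_n(D)$ be the infimum of $H(Y^n)$ over countably
valued measurable functions $Y^n$ of $X^n$. We seek
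\[
\alpha(D)=\lim_{n\to\infty}\frac{\RF^n(D)-nR}{\log n},\qquad
\bar\alpha(D)=\lim_{n\to\infty}\frac{\bRF^n(D)-nR}{\log n}.
\]

The standing assumptions are those of~\cite{fan}: $0<R<\infty$,
$\mathcal W_D\neq\emptyset$, and for some optimal output law $q^\star$ and
some $s>0$,
\begin{align}
j(x)&:=-\log\int2^{s(D-d(x,y))}q^\star(dy)
\quad\text{is $P$-integrable with mean }R,\label{eq:tilted}\\
\kappa(y)&:=\int 2^{j(x)+s(D-d(x,y))}P(dx)\in(0,1]
\quad\text{for all }y.\label{eq:dual}
\end{align}
Define
\[
Q_y(dx)=\kappa(y)^{-1}2^{j(x)+s(D-d(x,y))}P(dx),\qquad
\nu_{y^n}=Q_{y_1}\otimes\dots\otimes Q_{y_n},
\]
and abbreviate $j_n=\sum_i j(x_i)$ and $\Delta_n=nD-\sum_i d(x_i,y_i)$.
Since $\kappa\le1$,
\begin{equation}
P^n(dx^n)\le2^{-j_n-s\Delta_n}\,\nu_{y^n}(dx^n).
\label{eq:density}
\end{equation}

\begin{lemma}[Optimal posteriors]\label{lem:opt}
Every $W\in\mathcal W_D$ has $P_{X|Y=y}=Q_y$ for $P_Y$-almost every $y$.
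\end{lemma}
\begin{proof}
We have $\log r_y\ge\log(dP_{X|Y=y}/dQ_y)+j+s(D-d(\cdot,y))$. Averaging
gives $R\ge\E D_{\mathrm{KL}}(P_{X|Y}\|Q_Y)+R$.
\end{proof}

The next lemma holds for any source, and we will apply it to blocks.

\begin{lemma}[Tail bound]\label{lem:tail}
Let $F:\mathcal X\times\mathcal Y\to\R$ be measurable, with
\begin{equation}
P\{x:F(x,y)>t\}\le2^{-t}\qquad\text{for all }y\text{ and all }t>0.
\label{eq:tail}
\end{equation}
If $X\sim P$ and $F(X,Y)$ has an integrable negative part, then
\[
\IF(X\to Y)\ge\E F(X,Y)-\log e.
\]
If $Y$ is the output of a code, its expected length obeys the same bound.
\end{lemma}
\begin{proof}
Assume $\IF<\infty$ and put $\Lambda=-\log w_Y(T)\ge0$. For $u>0$,
\[
\Pr\{F>\Lambda+u\mid Y=y\}
\le\int_{w_y>0}P\{F(\cdot,y)>u-\log w_y(\tau)\}\,d\tau
\le2^{-u}\int w_y(\tau)\,d\tau=2^{-u}.
\]
For a code, let $\Lambda$ be the codeword length instead. Summing over the
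codewords $c$ and using Kraft's inequality,
\[
\Pr\{F>\Lambda+u\mid Z=z\}
\le\sum_cP\{F(\cdot,g(c,z))>u+\ell(c)\}
\le2^{-u}\sum_c2^{-\ell(c)}\le2^{-u}.
\]
In either case, integration over $u$ gives $\E(F-\Lambda)_+\le\log e$, so
$\E\Lambda\ge\E F-\log e$.
\end{proof}

By Markov's inequality, $F=(\log r_y(x))_+$ satisfies~\eqref{eq:tail}. Thus
\begin{equation}
I(X;Y)\le\IF(X\to Y)+\log e.
\label{eq:mi}
\end{equation}

\begin{lemma}[Entropy bound]\label{lem:entropy}
Let $T>0$ have a density, let $\Gamma$ have finite variance, and suppose
that $\E[T2^{-\Gamma}]\le1$. Then
\[
h(T)\le\E\Gamma+\tfrac12\log(1+\Var\Gamma)+5.
\]
\end{lemma}
\begin{proof}
Let $M=\lceil\Gamma\rceil$ and $\mu_k=\Pr\{M=k\}$. Apply Gibbs' inequality
with the density $\sum_k\mu_k2^{-k}\exp(-2^{-k}\tau)$ on $(0,\infty)$, and
keep only the term $k=M$:
\[
h(T)\le\E\bigl[-\log\mu_M+M+T2^{-M}\log e\bigr]
\le H(M)+\E\Gamma+1+\log e.
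\]
Since $|M-U-\Gamma|\le1$, we have $\Var(M-U)\le2(1+\Var\Gamma)$. The
Gaussian entropy bound gives
$H(M)=h(M-U)\le\frac12\log(4\pi e(1+\Var\Gamma))$. The constants add up to
less than $5$.
\end{proof}

\section{Characterization of the Coefficients}\label{sec:main}
The two statements below are Theorems~1 and~2 of~\cite{fan}. Both assume
\eqref{eq:tilted} and~\eqref{eq:dual}.

\subsection{Average Distortion}
For an integer $m\ge2$, call a real random variable \emph{$m$-spread} if it
lies in each closed interval of length $1/m$ with probability at most
$1-1/m$. Let $\mathcal Y_m$ be the set of $y$ for which $j(X)-sd(X,y)$ is
$m$-spread under $Q_y$. These sets increase with $m$. Put
\[
\theta^\star=\inf_{W\in\mathcal W_D}P_Y^W\{y:Q_y\ne P\}
=\inf_{W\in\mathcal W_D}P_Y^W\{y:P^W_{X|Y=y}\ne P\},
\]
where the two expressions agree by Lemma~\ref{lem:opt}.

\begin{theorem}\label{thm:average}
Suppose that, whenever feasible channels $W_k$ have mutual information
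tending to $R$,
\begin{equation}
\lim_{m\to\infty}\liminf_{k\to\infty}P_Y^{W_k}(\mathcal Y_m)
\ge\theta^\star.
\label{eq:stability}
\end{equation}
Suppose further that the infimum $\theta^\star$ is approached by optimizers
with
\begin{equation}
\E\Var(\log r_Y(X)\mid Y)<\infty.
\label{eq:moment}
\end{equation}
Then $\alpha(D)$ exists and equals $\theta^\star/2$. Equivalently,
$\RF^n(D)=nR+\frac{\theta^\star}2\log n+o(\log n)$.
\end{theorem}

The statement printed in~\cite{fan} also writes $W_k\in\mathcal W_D$. This
is a misprint, since the discussion and the proof there use
\eqref{eq:stability} for nearly optimal channels.
Remark~\ref{rem:misprint} shows that the literal reading is false.

\subsection{Almost-Sure Distortion}
Let $V=\Var j(X)\in[0,\infty]$. Put $\beta=1/2$ if $V=0$ and $\beta=1$ if
$V>0$. Write $p_n(x^n)=(q^\star)^{\otimes n}\{y^n:d_n(x^n,y^n)\le D\}$.

The hypotheses concern measurable sets $G_n\subseteq\mathcal X^n$, for all
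large $n$. First, on $G_n^c$ there is a prefix code of length $\ell_n(X^n)$
that achieves $d_n\le D$ almost surely, with
\begin{equation}
\E\bigl[(|j_n|+\log n+\ell_n)\ind_{G_n^c}\bigr]=O(1).
\label{eq:exceptional}
\end{equation}
Second, $p_n>0$ almost surely on $G_n$, and
\begin{equation}
\E[-\ind_{G_n}\log p_n]\le nR+\tfrac12\log n+O(1),\qquad
\Var(\log p_n\mid G_n)=O(n^{2\beta-1}).
\label{eq:covering}
\end{equation}
Third, with one constant $C$ for all large $n$, all $y^n$, all $u\in\R$,
and all $v\ge0$,
\begin{equation}
\nu_{y^n}\{X^n\in G_n,\ j_n\in[u,u+1),\ \Delta_n\in[v,v+1)\}
\le Cn^{-\beta}.
\label{eq:local}
\end{equation}

\begin{theorem}\label{thm:hard}
Under \eqref{eq:exceptional}--\eqref{eq:local}, the quantities $\bRF^n(D)$,
$\bar H_n(D)$, and $\bar L_n(D)$ are all $nR+\beta\log n+O(1)$. In
particular, $\bar\alpha(D)=\beta$.
\end{theorem}

\section{Proof of the Average-Distortion Characterization}
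\label{sec:average}
\subsection{Concentration Bound}
We need a case of the Kolmogorov--Rogozin inequality~\cite{rogozin}. We
include its classical proof, which follows Erd\H{o}s~\cite{erdos}. It uses
Sperner's theorem~\cite{sperner}: an antichain of subsets of an $N$-element
set has at most $\binom N{\lfloor N/2\rfloor}\le2^N/\sqrt{N+1}$ members.

\begin{lemma}\label{lem:kr}
If $\xi_1,\dots,\xi_n$ are independent and $K$ of them are $m$-spread, then
for every $t$,
\[
\Pr\Bigl\{\sum_i\xi_i\in[t,t+1]\Bigr\}\le\frac{m^{3/2}}{\sqrt{K+1}}.
\]
\end{lemma}
\begin{proof}
Generate each of the $K$ spread variables from its quantile function
$\phi_i$: draw $U_i$ uniformly from $(0,1/2)$, and let a fair coin choose
between $\phi_i(U_i)$ and $\phi_i(1-U_i)$. Call $i$ active if $U_i<1/(2m)$.
In that case the law of $\xi_i$ gives mass at least $1-2U_i>1-1/m$ to the
closed interval between the two values, so they differ by more than $1/m$.

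Condition on everything except the coins of the $N$ active indices. The coin
patterns that put the sum in a given interval of length $1/m$ form an
antichain, so they have probability at most $(N+1)^{-1/2}$. Since $N$ is
binomial with parameters $(K,1/m)$, we have $\E(N+1)^{-1}\le m/(K+1)$. Apply
Jensen's inequality and cover $[t,t+1]$ by $m$ such intervals.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:average}}
\begin{proof}
For the upper bound, fix an optimizer $W$ satisfying~\eqref{eq:moment}. Let
$\mathcal I=\{y:P_{X|Y=y}\ne P\}$ and $\theta=P_Y(\mathcal I)$, which is
positive because $R>0$. With probability $\theta$ draw all of $Y^n$ i.i.d.\
from $P_Y(\cdot\mid\mathcal I)$, and otherwise draw it i.i.d.\ from
$P_Y(\cdot\mid\mathcal I^c)$. Given $Y^n$, draw $X_i\sim P_{X|Y=Y_i}$
independently. The posteriors average to $P$ over $\mathcal Y$ and equal $P$
on $\mathcal I^c$, so they also average to $P$ over $\mathcal I$. Hence
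$X^n\sim P^n$. Each pair $(X_i,Y_i)$ has law $PW$, so this block channel is
feasible.

Its log-likelihood ratio $\Gamma=\sum_i\log r_{Y_i}(X_i)$ has mean $nR$.
Given $Y^n$, its variance is $\sum_i\sigma^2(Y_i)$, where
$\sigma^2(y)=\Var(\log r_y(X)\mid Y=y)$ vanishes outside $\mathcal I$. Apply
\eqref{eq:T} and Lemma~\ref{lem:entropy} to $T=U2^\Gamma$, conditionally on
$Y^n$. Jensen's inequality on the branch of probability $\theta$ then gives
\begin{equation}
\RF^n(D)\le nR+\tfrac12\E\log\Bigl(1+\sum_i\sigma^2(Y_i)\Bigr)+5
\le nR+\frac\theta2\log\Bigl(1+\frac{n\,\E\sigma^2(Y)}\theta\Bigr)+5.
\label{eq:avg-upper}
\end{equation}
Since $\theta$ can be taken arbitrarily close to $\theta^\star$, the upper
limit of $(\RF^n(D)-nR)/\log n$ is at most $\theta^\star/2$.

For the lower bound, fix $m$. Put $S=j_n+s\Delta_n$ and
$K=\#\{i:y_i\in\mathcal Y_m\}$. Under $\nu_{y^n}$, the sum $S$ has
independent terms, $K$ of which are $m$-spread. As
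in~\cite[Lemma~47]{ppv}, split a tail into unit intervals. By
\eqref{eq:density} and Lemma~\ref{lem:kr}, for every real $t$,
\[
P^n\{S>t\}\le\sum_{k\ge0}2^{-t-k}\,\nu_{y^n}\{S\in[t+k,t+k+1]\}
\le\frac{2m^{3/2}}{\sqrt{K+1}}\,2^{-t}.
\]
So $F=S+\frac12\log(K+1)-\log(2m^{3/2})$ satisfies~\eqref{eq:tail}.

For each $n$, choose a feasible block channel with $\IF\le\RF^n(D)+1$, and
let $W_n$ be the average of its $n$ coordinate channels. Then $S$ is
integrable, $\E S\ge nR$, and $\E K=nP_Y^{W_n}(\mathcal Y_m)$. Concavity
gives $\log(K+1)\ge\frac Kn\log n$, so Lemma~\ref{lem:tail} yields
\begin{equation}
\RF^n(D)+1\ge nR+\tfrac12P_Y^{W_n}(\mathcal Y_m)\log n-\log(2e\,m^{3/2}).
\label{eq:avg-lower}
\end{equation}
The channel $W_n$ is feasible. Convexity of mutual information in the
channel, independence of the source letters, \eqref{eq:mi},
and~\eqref{eq:avg-upper} give
\[
R\le I(P,W_n)\le\tfrac1nI(X^n;Y^n)
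\le\tfrac1n\bigl(\RF^n(D)+1+\log e\bigr)\le R+o(1).
\]
Thus \eqref{eq:stability} applies to $(W_n)$. In~\eqref{eq:avg-lower},
subtract $nR$, divide by $\log n$, and let $n\to\infty$ and then
$m\to\infty$. The lower limit is at least $\theta^\star/2$.
\end{proof}

\begin{remark}\label{rem:misprint}
It is not enough to impose \eqref{eq:stability} on optimizers. Let $X$ be a
fair bit. Take outputs $a\in\{\frac18,\frac14,\frac34,\frac78\}$ with
$d(1,a)=-\log a$ and $d(0,a)=-\log(1-a)$, and outputs $e_1,e_2,\dots$ with
$d(\cdot,e_k)=1+1/k$. Let $D=h_2(1/4)$, where $h_2$ is binary entropy. Since
$\E d\ge H(X|Y)$, we have $R=1-D$, and the only optimizer is the binary
symmetric channel with crossover $1/4$. Conditions \eqref{eq:tilted},
\eqref{eq:dual}, and~\eqref{eq:moment} hold with $s=1$, and this optimizer
satisfies~\eqref{eq:stability} with $\theta^\star=1$. Now put
$R'=1-h_2(1/8)$. Use crossover $1/8$ with probability $(R+1/n)/(R'+1/n)$,
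and otherwise output $e_n$. This channel is feasible and has mutual
information $R+O(1/n)$. The proof of~\eqref{eq:avg-upper} then gives
$\RF^n(D)\le nR+\frac R{2R'}\log n+O(1)$, and $R/R'<1$.
\end{remark}

\section{Proof of the Almost-Sure Characterization}\label{sec:hard}
\subsection{Achievability by Random Covering}
Let $\mathcal C$ be an infinite list of independent codewords with law
$(q^\star)^{\otimes n}$. On $G_n$, let $Y^n$ be the first codeword within
distortion $D$ of $X^n$, and let $J$ be its index. On $G_n^c$, use the code
in~\eqref{eq:exceptional}.

Given $X^n\in G_n$, the index $J$ is geometric with mean $1/p_n(X^n)$.
Conditionally on $G_n$, Lemma~\ref{lem:entropy} therefore applies to $T=J-U$
and $\Gamma=-\log p_n$. Since $h(J-U)=H(J)$, it gives
\[
H(J\mid G_n)\le\E[-\log p_n\mid G_n]+(\beta-\tfrac12)\log n+O(1).
\]
Given $\mathcal C$, the output is determined by the bit $\ind_{G_n}$
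together with either $J$ or the exceptional codeword. By
\eqref{eq:exceptional} and~\eqref{eq:covering},
\[
H(Y^n\mid\mathcal C)\le1+P^n(G_n)H(J\mid G_n)+\E[\ell_n\ind_{G_n^c}]
\le nR+\beta\log n+O(1).
\]
By Fubini's theorem, almost every codebook has $J<\infty$ almost surely on
$G_n$. Fixing such a codebook with no more than average entropy proves
$\bar H_n(D)\le nR+\beta\log n+O(1)$.

If $Y^n$ is a countably valued function of $X^n$ and $y$ is a value of
probability $p>0$, then $w_y=p\ind_{(0,1/p]}$. Hence
$\IF(X^n\to Y^n)=H(Y^n)$. This identity and a Shannon code give
\begin{equation}
\bRF^n(D)\le\bar H_n(D),\qquad\bar L_n(D)\le\bar H_n(D)+1.
\label{eq:order}
\end{equation}

\subsection{Converse from the Tail Bound}
Fix $y^n$, and let $B=\{x^n\in G_n:\Delta_n\ge0\}$. Split
$\{j_n>t,\ \Delta_n\ge0\}$ into unit squares. By \eqref{eq:density}
and~\eqref{eq:local}, for every real $t$,
\[
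P^n(B\cap\{j_n>t\})\le\sum_{k,l\ge0}2^{-t-k-sl}\,Cn^{-\beta}
=C'n^{-\beta}2^{-t},\qquad C'=\frac{2C}{1-2^{-s}}.
\]
Condition~\eqref{eq:tail} involves only $t>0$, so it holds for
\[
F=(j_n+\beta\log n-\log C')\ind_B.
\]
If $d_n\le D$ almost surely, then $\ind_B=\ind_{G_n}$ almost surely, and
\eqref{eq:exceptional} gives $\E F=nR+\beta\log n+O(1)$, a value that does
not depend on the channel. By Lemma~\ref{lem:tail}, both $\bRF^n(D)$ and
$\bar L_n(D)$ are at least $nR+\beta\log n-O(1)$. With~\eqref{eq:order},
this proves Theorem~\ref{thm:hard}.\hfill$\square$

\section{Finite-Alphabet Specialization}\label{sec:finite}
This section is not used in the proofs above. It shows that their hypotheses
hold for finite alphabets, which recovers~\cite[Corollary~1]{fan}.

\begin{corollary}\label{cor:finite}
Let $\mathcal X,\mathcal Y$ be finite, let $P$ have full support, and let
$\E\min_yd(X,y)<D<D_0:=\min_y\E d(X,y)$. Then Theorem~\ref{thm:average}
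applies, and the infimum $\theta^\star$ is attained. If also
$D\ge\max_x\min_yd(x,y)$, then Theorem~\ref{thm:hard} applies.
\end{corollary}

Write $\dm=\max d$ and $\osc\varphi=\max\varphi-\min\varphi$. Implied
constants below do not depend on $n,x^n,y^n,u$, or $v$.

\subsection{Dual Attainment and Stability}
We quote the Kuhn--Tucker conditions~\cite[Theorem~9.4.1]{gallager}; see
also~\cite[Lemma~1]{tan}. For $D$ in the stated range, $0<R<\infty$, and
there are $s>0$ and an optimizer $W^\star$ with output law $q^\star$ and
expected distortion exactly $D$ such that
\[
W^\star(y|x)=q^\star(y)2^{j(x)+s(D-d(x,y))},\qquad
\kappa(y)\le1\quad\text{for all }y.
\]
Averaging $\log(W^\star/q^\star)$ gives $\E j(X)=R$, so \eqref{eq:tilted}
and~\eqref{eq:dual} hold. Condition~\eqref{eq:moment} is automatic.

Each $Q_y$ has full support, and $j-sd(\cdot,y)$ is constant exactly when
$Q_y=P$. A nonconstant variable is $m$-spread for all large $m$, so
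$\mathcal Y_m=\{y:Q_y\ne P\}$ for large $m$. The probability of this set is
continuous on the compact set of channels, and every limit point of a
sequence as in~\eqref{eq:stability} lies in $\mathcal W_D$. This proves
\eqref{eq:stability} and attainment.

\subsection{Distortion Balls and Exceptional Blocks}
Let $\delta$ be the $\ell_1$ distance from the empirical distribution of
$x^n$ to $P$, and let $G_n=\{\delta\le\varepsilon\}$ for a small fixed
$\varepsilon>0$. For every function $\varphi$ on $\mathcal X$,
\begin{equation}
\Bigl|\frac1n\sum_i\varphi(x_i)-\E\varphi(X)\Bigr|\le\delta\osc\varphi.
\label{eq:type}
\end{equation}
Binomial fourth moments give $\E\delta^4=O(n^{-2})$, so
$P^n(G_n^c)=O(n^{-2})$. Since $D\ge\max_x\min_yd(x,y)$, a letter-by-letter
code of length $O(n)$ achieves $d_n\le D$. This
proves~\eqref{eq:exceptional}.

We estimate $p_n$ by the standard tilting argument~\cite{yz,fan}. Fix
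$x^n\in G_n$ and put
\[
\psi(\lambda)=\ln\int e^{\lambda\Delta_n}\,d(q^\star)^{\otimes n},\qquad
\lambda_0=s\ln2,
\]
so that $\psi(\lambda_0)=-j_n\ln2$. Let $\Pr_\lambda$ be the product law
with density $e^{\lambda\Delta_n-\psi(\lambda)}$ relative to
$(q^\star)^{\otimes n}$. Under it, $\Delta_n$ has mean $\psi'(\lambda)$ and
variance $\psi''(\lambda)$. Since
$\Pr_{\lambda_0}=\bigotimes_iW^\star(\cdot|x_i)$ and $W^\star$ has expected
distortion $D$, \eqref{eq:type} gives $|\psi'(\lambda_0)|\le n\delta\dm$.

Some row $d(x_0,\cdot)$ is nonconstant on the support of $q^\star$, for
otherwise $W^\star(\cdot|x)=q^\star$ for all $x$ and $R=0$. If
$\varepsilon\le P(x_0)/2$, the letter $x_0$ occurs at least $nP(x_0)/2$
times. Hence $\psi''=\Theta(n)$ on $[\lambda_0/2,2\lambda_0]$, with
constants independent of $\varepsilon$. For small $\varepsilon$, it follows
that $\psi'$ has a zero $\lambda=\lambda_0+O(\delta)$ in this interval. By
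convexity,
\[
0\le\psi(\lambda_0)-\psi(\lambda)
\le\psi'(\lambda_0)(\lambda_0-\lambda)=O(n\delta^2).
\]

The Berry--Esseen theorem~\cite{petrov} says that if independent centered
variables bounded by $\dm$ have total variance $\sigma^2$, the distribution
function of their sum is within an absolute constant times $\dm/\sigma$ of
that of $N(0,\sigma^2)$. Apply it to $\Delta_n$ under $\Pr_\lambda$. For a
large constant $M$, every interval $[kM,(k+1)M)$ has probability
$O(n^{-1/2})$, and $[0,M)$ has probability $\Theta(n^{-1/2})$. Therefore
\[
p_n=e^{\psi(\lambda)}\,
\E_\lambda\bigl[e^{-\lambda\Delta_n}\ind_{\{\Delta_n\ge0\}}\bigr]
=e^{\psi(\lambda)}\,\Theta(n^{-1/2}),
\]
and so
\[
-\log p_n=j_n+\tfrac12\log n+O(1+n\delta^2)\qquad\text{on }G_n.
\]
The remainder has bounded second moment. Moreover,
$\E[j_n\ind_{G_n}]=nR+O(1)$ and $\Var(j_n\mid G_n)\le nV/P^n(G_n)$. This
proves~\eqref{eq:covering}.

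\subsection{Local Concentration}
We apply Lemma~\ref{lem:kr} first to a linear combination of $\Delta_n$ and
$j_n$, and then conditionally to $j_n$. The use of $D<D_0$ to obtain a second
source of randomness is akin to the nondegeneracy arguments
in~\cite{fan,tan}, which lead into multivariate estimates.

Let $\gamma=D_0-D$, and take $\varepsilon\le\gamma/(2\dm)$. Fix $y^n$. We
may assume that some $\bar x^n\in G_n$ has $d_n(\bar x^n,y^n)\le D$, since
otherwise the event in~\eqref{eq:local} is empty. Let $y_0$ be a most
frequent letter of $y^n$, and let $x_+$ and $x_-$ maximize and minimize $j$.
Define
\[
b=\frac{d(x_+,y_0)-d(x_-,y_0)}{j(x_+)-j(x_-)}\quad(b=0\text{ if }V=0),
\qquad a_y(x)=d(x,y)-bj(x).
\]
Then $\osc(bj)\le\dm$ and $\osc a_y\le2\dm$. By~\eqref{eq:type},
\[
\frac1n\sum_i\Bigl[\int a_{y_i}\,dP-a_{y_i}(\bar x_i)\Bigr]
\ge D_0-D-\varepsilon\dm\ge\frac\gamma2.
\]
Each term is at most $2\dm$, and it vanishes if $a_{y_i}$ is constant. So at
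least $\gamma n/(4\dm)$ of the independent variables $A_i=a_{y_i}(X_i)$ are
nonconstant under $\nu_{y^n}$.

Only finitely many values of $b$ and laws of $A_i$ can arise, so one $m$
makes all the nonconstant $A_i$ $m$-spread. On the event
in~\eqref{eq:local}, the sum $\sum_iA_i=nD-\Delta_n-bj_n$ lies in a fixed
interval of length $1+|b|$. Let $\mathcal E$ be the event that it lies in
this interval. Lemma~\ref{lem:kr} gives $\nu_{y^n}(\mathcal E)=O(n^{-1/2})$,
which proves~\eqref{eq:local} when $V=0$.

Now let $V>0$. The choice of $b$ makes $a_{y_0}(x_+)=a_{y_0}(x_-)$. Let $N$
count the indices with $y_i=y_0$ and $A_i=a_{y_0}(x_+)$. Given $A^n$, the
$X_i$ remain independent, and at each of these $N$ indices $X_i$ can equal
both $x_+$ and $x_-$. The conditional law of $j(X_i)$ there is nonconstant
and depends only on $y_0$. By Lemma~\ref{lem:kr},
\[
\nu_{y^n}\{j_n\in[u,u+1)\mid A^n\}=O\bigl((N+1)^{-1/2}\bigr).
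\]
The count $N$ is binomial with mean
$\bar N\ge nQ_{y_0}(x_+)/|\mathcal Y|$, so Chebyshev's inequality gives
$\nu_{y^n}\{N<\bar N/2\}\le4/\bar N$. Both $\mathcal E$ and $N$ are
determined by $A^n$. The probability in~\eqref{eq:local} is thus at most
\[
\nu_{y^n}(\mathcal E)\,O(\bar N^{-1/2})+4/\bar N=O(1/n).
\]
This completes the proof of Corollary~\ref{cor:finite}.\hfill$\square$

\end{document}
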